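\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{oss}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newcommand{\pro}{\mathbb{P}_1}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\Res}{{\rm Res}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Rational periodic points for maps of arbitrary degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a number field $K$ and a finite set $S$ of places of $K$, including the archimedean ones. We study the endomorphisms of $\pro$ of degree $d\geq2$ over $K$ which have good reduction outside $S$. Those with a $K$-rational point of exact period $n>\max\{2d-2,3\}$ form finitely many conjugacy classes, while for every smaller $n$ finiteness fails already over $\QQ$, for a suitable $S$. The case $d=2$ is a theorem of Canci. For every $n\geq d+1$ we compute the largest possible dimension of the Zariski closure of these classes in the moduli space. For $d\geq17$ we also prove that all but finitely many classes have at most $2d-2$ rational periodic points altogether, and this bound is sharp.
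\end{abstract}

\section{Introduction.}

Let $d\geq2$. A rational map $\Phi\colon\pro\to\pro$ of degree $d$ can be written as $\Phi=[F:G]$, where $F,G$ are binary forms of degree $d$ with $\Res(F,G)\neq0$. We call the pair $(F,G)$ a \emph{lift} of $\Phi$. These maps form an open subset ${\rm Rat}_d$ of $\mathbb{P}_{2d+1}$, whose quotient under conjugation by $\PGL$ is the moduli space $M_d$.

Let $K$ be a number field and let $S$ be a finite set of places of $K$ which includes the archimedean ones. We write $R_S$ for the ring of $S$-integers. A map over $K$ has \emph{good reduction outside $S$} if, for each prime $\p\notin S$, it has a lift with $\p$-integral coefficients whose resultant is a $\p$-unit. Let $\G_d=\G_d(K,S)$ be the set of such maps of degree $d$. Let $\G_{d,n}=\G_{d,n}(K,S)$ be the subset of those having a point of exact period $n$ in $\pro(K)$. The group $\PGL(R_S)={\rm GL}_2(R_S)/R_S^*$ acts on both sets by conjugation.

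J.~K. Canci proved in \cite{C.2} that $\G_{2,n}$ consists of finitely many classes for $n\geq4$, and that the classes in $\G_{2,3}$ lie on an irreducible curve, with finitely many exceptions. C.~Petsche and B.~Stout \cite{P.S} obtained density and non-density results for quadratic maps. In arbitrary degree, J.~H. Silverman \cite{Sil} proved finiteness for maps with at least $2d+1$ marked points, under the hypothesis that the set formed by these points and their images reduces injectively modulo each $\p\notin S$. He showed that finiteness fails for certain orbit structures (portraits) of weight $2d$, and he asked for which portraits it holds. For cycles of length $n\geq2d+1$ his hypothesis can be removed by the results of \cite{C.1}, since a map of degree $d$ is determined by $2d+1$ of its values.

In this paper we find the exact range of periods in every degree.

\begin{teo}\label{t1}
Let $d\geq2$ and $n\geq1$.
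\begin{itemize}
\item[i)] If $n>\max\{2d-2,3\}$, then for all $K$ and $S$ the set $\G_{d,n}(K,S)$ consists of finitely many conjugacy classes under $\PGL(R_S)$.
\item[ii)] If $n\leq\max\{2d-2,3\}$, then for a suitable $S$ the set $\G_{d,n}(\QQ,S)$ has infinite image in $M_d$.
\end{itemize}
\end{teo}

Morton and Silverman \cite{M.S.1} bounded the period $n$ in terms of $K$ and $S$ alone. Hence only finitely many pairs $(d,n)$ contribute to part i), and all degrees can be treated at once.

\bigskip
\noindent{\bf Theorem 1$'$.} \emph{Up to conjugation by $\PGL(R_S)$, only finitely many maps $\Phi$ over $K$, of any degree $\geq2$, have good reduction outside $S$ and a point in $\pro(K)$ of exact period greater than $\max\{2\deg\Phi-2,3\}$.}
\bigskip

For cubic maps, for instance, finiteness begins at period $5$.

\begin{example}\emph{For $t=\pm2^a3^b$ with $a,b\in\ZZ$, the cubic map
\[
\Phi_t(z)=\frac{z(z-1)(9-3z)+t(z-2)(z-3)(z+1)}{z(z-1)(9-4z)+t(z-2)(z-3)}
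\]
has good reduction at all primes $p\geq5$, and it has the cycle $0\mapsto1\mapsto2\mapsto3\mapsto0$. This is a case of the construction in Section \ref{s3}.}
\end{example}

When finiteness fails, one can ask how large the set of classes is. Let $D(d,n)$ be the maximum, over all $K$ and $S$, of the dimension of the Zariski closure of the image of $\G_{d,n}(K,S)$ in $M_d$. The results of \cite{C.2} give $D(2,3)=1$ and $D(2,n)=0$ for $n\geq4$.

\begin{teo}\label{t2}
For every $d\geq2$ we have
\[
D(d,d+1)=\left\lfloor\frac d2\right\rfloor\qquad\text{and}\qquad D(d,n)=\left\lfloor\frac{d-1}{n-d+1}\right\rfloor\quad\text{for }n\geq d+2.
\]
\end{teo}

Each of the families which attain these values has a constant cycle. So Theorems \ref{t1} and \ref{t2} remain true under Silverman's additional hypothesis. They answer his question for the portrait consisting of one cycle, with no condition on ramification, and for $n\geq d+1$ they give its Shafarevich dimension in the sense of \cite{Sil}.

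We also need to control the cycles themselves. For $d=2$ and $n\geq3$ they form finitely many orbits under $\PGL(R_S)$ by \cite[Theorem 3]{C.2}, whereas this can fail in degree $4$ by \cite[Theorem 2]{C.1}. The general answer is the following.

\begin{teo}\label{t3}
Let $d,n\geq2$. The cycles of length $n$ in $\pro(K)$ of the maps in $\G_d(K,S)$ form finitely many orbits under $\PGL(R_S)$, for all $K$ and $S$, if and only if $n\geq d+1$.
\end{teo}

Finally, in large degree the periodic points in Theorem \ref{t1} need not belong to a single cycle. Canci and Vishkautsan \cite{C.V} showed that a map in $\G_d$ has at most $\kappa d+\lambda$ periodic points in $\pro(K)$, where $\kappa$ and $\lambda$ depend on $|S|$. After discarding finitely many classes we obtain a bound which depends on neither $K$ nor $S$.

\begin{teo}\label{t4}
Let $d\geq2$. Outside finitely many conjugacy classes under $\PGL(R_S)$, a map in $\G_d(K,S)$ has at most $\max\{2d-2,32\}$ periodic points in $\pro(K)$.
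\end{teo}

By Theorem \ref{t1} ii), this bound is the best possible for every $d\geq17$.

\begin{oss}\emph{We do not determine the best bound in Theorem \ref{t4} for $d\leq16$. It is not always $2d-2$: the polynomials $z^2+\frac14-\frac14(2^a+2^{-a})^2$ with $a\geq1$ have five rational periodic points, counting $\infty$ (compare \cite{W.R}). Nor do we determine $D(d,n)$ for $n\leq d$, beyond showing that it is positive.}
\end{oss}

Our main tool is Laurent's theorem \cite{L} on $S$-unit points of subvarieties of tori, which reduces the problem to the geometry of families of maps parametrized by $\Gm^r$. It depends on the Subspace Theorem, so our proofs are not effective. The period $n=d+1$ is treated in a separate section. There we follow the plan used in \cite{C.2} for $(d,n)=(2,3)$, which combines the estimate of Corvaja and Zannier \cite{C.Z} for greatest common divisors with Siegel's theorem. Theorem \ref{t4} requires in addition a result on configurations of points over a function field, proved in Section \ref{s5}.

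\section{Notation and preliminary lemmas.}

We write $v_\p$ for the normalized valuation at a prime $\p$ and $R_\p$ for its valuation ring. For $w\in K^2$, let $v_\p(w)$ be the least valuation of a coordinate. If $w,w'$ represent $P,P'\in\pro(K)$, we set
\[
\delta_\p(P,P')=v_\p(\det(w,w'))-v_\p(w)-v_\p(w'),\qquad \gI(P,P')=\prod_{\p\notin S}\p^{\delta_\p(P,P')}.
\]
By \cite[Propositions 5.1 and 5.2]{M.S.2} we have $\delta_\p(P,P'')\geq\min\{\delta_\p(P,P'),\delta_\p(P',P'')\}$, and a map with good reduction at $\p$ does not decrease $\delta_\p$. Therefore, if $P,P'$ are periodic for $\Phi\in\G_d$, then
\begin{equation}\label{iso}
\delta_\p(\Phi(P),\Phi(P'))=\delta_\p(P,P')\qquad\text{for all }\p\notin S.
\end{equation}

An \emph{$n$-tuple} will always be a tuple $(P_0,\ldots,P_{n-1})$ of distinct points of $\pro$. Choose vectors $w_i$ representing the $P_i$ and put $[ij]=\det(w_i,w_j)$. For distinct indices, the cross-ratio
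\[
\chi_{ijkl}=\frac{[ik][jl]}{[ij][kl]}
\]
is the coordinate of $P_k$ when $P_i,P_j,P_l$ are placed at $0,1,\infty$. Given a second $n$-tuple $(Q_i)$ with cross-ratios $\chi'_{ijkl}$, we put $\rho_{ijkl}=\chi'_{ijkl}/\chi_{ijkl}$.

\begin{defin}
A set $J$ of indices is \emph{flat} if some automorphism of $\pro$ sends $P_i$ to $Q_i$ for all $i\in J$. Equivalently, $\rho_{ijkl}=1$ for all distinct $i,j,k,l\in J$.
\end{defin}

Two flat sets with three common elements have flat union. Consequently, given a non-flat quadruple, each further index forms a non-flat quadruple with some three of its elements. Suppose that $\{i,j,k,l\}$ is not flat, and put $\chi=\chi_{ijkl}$, $u=\rho_{ijkl}$ and $v=\rho_{jikl}$. From $1-u\chi=v(1-\chi)$ we see that $1,u,v$ are distinct and that
\begin{equation}\label{cr}
(\chi:1-\chi:1)=(1-v:u-1:u-v).
\end{equation}

Let $\sigma$ be a permutation of the indices. An $n$-tuple in $\pro(K)$ has \emph{type $\sigma$} for $\Phi\in\G_d$ if $\Phi(P_i)=P_{\sigma(i)}$ for all $i$. Cycles correspond to $\sigma(i)=i+1$, with indices taken modulo $n$. Once $\sigma$ is given, we always take $Q_i=P_{\sigma(i)}$. For a tuple of type $\sigma$, the numbers $\rho_{ijkl}$ are $S$-units by (\ref{iso}). Moreover, $\Phi$ agrees with an automorphism in at most $d+1$ points, so
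\begin{equation}\label{flat}
\text{every flat set has at most $d+1$ elements.}
\end{equation}

We shall use the three results below. The first is derived from \cite[Theorem 1]{C.1}, and the second from a theorem of Birch and Merriman. Statements of \cite{C.2} are numbered as in its arXiv version.

\medskip
\noindent{\bf \cite[Lemma 3]{C.2}} \emph{For fixed $n$, the cycles of length $n$ in $\pro(K)$ of the maps in $\G_d$ lie in finitely many orbits under $\PGL(K)$.}

\medskip
\noindent{\bf \cite[Proposition 3]{C.2}} \emph{The $n$-tuples in $\pro(K)$ for which all the ideals $\gI(P_i,P_j)$, $i\neq j$, belong to a given finite set form finitely many orbits under $\PGL(R_S)$.}

\medskip
\noindent{\bf Laurent's Theorem \cite{L}.} \emph{The Zariski closure in $\Gm^N$ of any subset of $(R_S^*)^N$ is a finite union of translates of subtori.}
\medskip

Our first lemma allows us to pass from $\PGL(K)$ to $\PGL(R_S)$.

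\begin{lemma}\label{orbit}
Fix $n\geq4$, a permutation $\sigma$ and a $\PGL(K)$-orbit of $n$-tuples in $\pro(K)$. Suppose that no $\sigma$-invariant set of at least $n-1$ indices is flat. Then the tuples in this orbit which have type $\sigma$ for some $\Phi\in\G_d$ form finitely many orbits under $\PGL(R_S)$.
\end{lemma}
\begin{proof}
We may assume that such a tuple exists. For $\p\notin S$, let $c_\p$ be the maximum of the numbers $|v_\p(\chi_{ijkl})|$, and let $e_\p\geq0$ be the maximum of the numbers $v_\p(\rho_{ijkl}-1)$ with $\rho_{ijkl}\neq1$. Both depend only on the orbit and vanish for almost all $\p$. Choose $i\neq j$ such that $\delta=\delta_\p(P_i,P_j)$ is maximal. By \cite[Proposition 3]{C.2} it suffices to prove that $\delta\leq c_\p+e_\p$.

We may assume that $m=\delta-c_\p$ is positive. The condition $\delta_\p(P_k,P_l)\geq m$ is an equivalence relation on the indices. Let $J$ be the class of $i$ and $j$. Suppose that two distinct indices $k,l$ lie outside $J$. Then $a=\delta_\p(P_i,P_k)$ and $b=\delta_\p(P_j,P_l)=\delta_\p(P_i,P_l)$ are less than $m$, and
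\[
-v_\p(\chi_{ijkl})=\delta+\delta_\p(P_k,P_l)-a-b\geq\delta-\max\{a,b\}>c_\p,
\]
which is absurd. So $|J|\geq n-1$. By (\ref{iso}), $\sigma$ permutes the classes. Hence $\sigma(J)=J$, and $J$ is not flat.

Use $\PGL(R_\p)$ to move $P_i$ to $0$. The points $P_k$ with $k\in J$ then have coordinates $z_k\in\p^mR_\p$. By good reduction, $\Phi$ is a quotient of two polynomials in $R_\p[z]$, and the denominator is a unit at $0$. So for distinct $k,l\in J$ we have
\[
\frac{\Phi(z_k)-\Phi(z_l)}{z_k-z_l}\equiv\Phi'(0)\pmod{\p^m},
\]
and the left side is a unit by (\ref{iso}). It follows that every $\rho$ with indices in $J$ is congruent to $1$ modulo $\p^m$. One of them is different from $1$, so $m\leq e_\p$.
\end{proof}

Now fix $n\geq d+1$, a permutation $\sigma$, and an $n$-tuple in $\pro(K)$ with representatives $w_i\in K^2$. Let $V$ be the vector space of the pairs $s=(F,G)$ of forms of degree $d$ over $\Qb$ such that
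\[
s(w_i)=\lambda_i(s)\,w_{\sigma(i)}\qquad(0\leq i<n)
\]
for suitable scalars $\lambda_i(s)$. Since $n\geq d+1$, the linear map $s\mapsto(\lambda_i(s))_i$ is injective. If $\Res(s)\neq0$, then no $\lambda_i(s)$ vanishes. By a \emph{monomial} in $t=(t_1,\ldots,t_r)$ we mean an expression $ct^m$, where $c$ is a nonzero constant and $m\in\ZZ^r$.

\begin{defin}
A \emph{toric family of rank $r$} is a finite sum $s(t)=\sum_{m\in\A}t^ms_m$, with $0\neq s_m\in V$, such that the convex hull of $\A\subset\ZZ^r$ has dimension $r$ and $\Res(s(t))\neq0$ for all $t\in(\CC^*)^r$.
\end{defin}

In a toric family the Laurent polynomial $\lambda_i(s(t))$ has no zero in $(\CC^*)^r$, so it is a monomial $c_it^{m_i}$. Put
\[
I_m=\{i\mid m_i=m\}=\{i\mid\lambda_i(s_m)\neq0\}\qquad(m\in\A).
\]
These sets are nonempty and form a partition of the indices.

\begin{lemma}\label{tori}
There are finitely many toric families such that every $\Phi\in\G_d$ for which the given tuple has type $\sigma$ has a lift in one of them.
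\end{lemma}
\begin{proof}
Enlarge $S$ so that $R_S$ is a principal ideal domain and $v_\p(w_i)=0$ for all $i$ and all $\p\notin S$. Then $\Phi$ has a lift $s$ over $R_S$ with $\Res(s)\in R_S^*$. This lift sends primitive vectors to primitive vectors, so $\lambda_i(s)\in R_S^*$, and we may assume that $\lambda_0(s)=1$.

The map $s\mapsto(\lambda_1(s),\ldots,\lambda_{n-1}(s),\Res(s))$ identifies $\{s\in V\mid\lambda_0(s)=1,\ \Res(s)\neq0\}$ with a closed subvariety of $\Gm^n$. By Laurent's Theorem, its $S$-unit points lie in finitely many translates of subtori contained in it. Parametrize such a translate isomorphically by $\Gm^r$. Then $\lambda_i=c_it^{m_i}$, with $m_0=0$. The $m_i$ span $\QQ^r$, because the $\lambda_i$ determine $s$. As $s$ depends linearly on the $\lambda_i$, we obtain a toric family.
\end{proof}

The next count is analogous to the one used for holomorphic curves and integral points in complements of hyperplanes (see \cite{G}, \cite{R.W}).

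\begin{lemma}\label{rank}
If $n\geq d+2$, every toric family has rank $r\leq(d-1)/(n-d+1)$.
\end{lemma}
\begin{proof}
Both forms of the pair $s_m$ vanish at the $n-|I_m|$ points $P_i$ with $i\notin I_m$. Dividing by the corresponding linear forms, we get a nonzero pair of degree $d-n+|I_m|\geq0$. Thus $|I_m|\geq2$. For $i\in I_m$, the value of this pair at $w_i$ is a nonzero multiple of $w_{\sigma(i)}$. These values are not proportional, so the degree is positive, that is, $|I_m|\geq n-d+1$. Since $|\A|\geq r+1$, we conclude that $(r+1)(n-d+1)\leq n$.
\end{proof}

\section{Proof of Theorem \ref{t1}.}\label{s3}

\begin{proof}[Proof of part i)]
The hypothesis gives $n\geq d+2$ and $n-d+1>d-1$. For a cycle, the only nonempty invariant set of indices is the full set, which is not flat by (\ref{flat}). By \cite[Lemma 3]{C.2} and Lemma \ref{orbit}, there are finitely many cycles up to $\PGL(R_S)$. For each of them all toric families have rank $0$, by Lemma \ref{rank}. So, by Lemma \ref{tori}, each of them is a cycle for only finitely many maps in $\G_d$.
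\end{proof}

For part ii) we construct maps which interpolate two automorphisms.

\begin{lemma}\label{glue}
Let $g,h\in\PGL(K)$ be distinct, and let $r\geq1$. Let $E\subset\pro(K)$ be a finite set containing all the points of $\pro(\Qb)$ at which $g$ and $h$ agree. Let $E_0,\ldots,E_r$ be a partition of $E$ into nonempty sets with $|E\setminus E_j|\leq d-1$ for all $j$. Then there is an algebraic family of pairwise distinct maps $\Phi_t$ of degree $d$, where $t\in\Gm^r$, which agree with $h$ on $E_0$ and with $g$ on $E\setminus E_0$. If $S$ is large enough, then $\Phi_t\in\G_d$ for all $t\in(R_S^*)^r$.
\end{lemma}
\begin{proof}
Let $\tilde g,\tilde h$ be lifts of $g,h$ over $K$. Let $A_j$ be a form of degree $d-1$ over $K$ whose set of zeros is exactly $E\setminus E_j$; repeated zeros are allowed. Put
\[
s(t)=A_0\,\tilde h+(t_1A_1+\cdots+t_rA_r)\,\tilde g.
\]
At a point of $E_0$ its value is that of $A_0\tilde h$. At a point of $E_j$ with $j\geq1$ its value is that of $t_jA_j\tilde g$. These values are nonzero, and they show that $s(t)$ and $s(t')$ are proportional only if $t=t'$. At a point outside $E$, the values of $\tilde g$ and $\tilde h$ are linearly independent and $A_0\neq0$, so again $s(t)$ does not vanish. Hence $s(t)$ is a lift of a map $\Phi_t$ of degree $d$ with the required values. The polynomial $\Res(s(t))$ has no zero on $\Gm^r$, so it is a monomial. This gives the last assertion.
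\end{proof}

\begin{oss}\label{dim}\emph{A map has finitely many cycles of a given length $n$, and an automorphism is determined by three of its values. So, for $n\geq3$, a class in $M_d$ contains only finitely many maps with a prescribed cycle of length $n$. Also, $(R_S^*)^r$ is Zariski dense in $\Gm^r$ when $|S|\geq2$. Therefore, if pairwise distinct maps $\Phi_t$ form an algebraic family over $\Gm^r$ and share a cycle of length $\geq3$, then the image of $(R_S^*)^r$ in $M_d$ has Zariski closure of dimension $r$.}
\end{oss}

\begin{lemma}\label{arcs}
Let $p\geq q\geq2$ be integers and let $n=p+q$. Over some number field there are an $n$-tuple $(P_i)$ and distinct automorphisms $g,h$ such that, with indices modulo $n$,
\[
g(P_i)=P_{i+1}\quad(0\leq i\leq p),\qquad h(P_i)=P_{i+1}\quad(p\leq i\leq n).
\]
They agree only at $P_0$ and $P_p$. If $p=q$, the field can be taken to be $\QQ$.
\end{lemma}
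\begin{proof}
Let $g(z)=z+1$ and let $P_i=i$ for $0\leq i\leq p+1$. For real $\beta\geq1$, put $y_0=0$ and $y_{i+1}=\beta y_i+1$. The cross-ratio of $(y_0,y_1,y_q,y_{q+1})$ is $(1+\beta+\cdots+\beta^{q-1})^2/\beta^{q-1}$. It equals $q^2$ at $\beta=1$ and tends to infinity with $\beta$. Choose $\beta$ so that it equals $p^2$, which is the cross-ratio of $(p,p+1,0,1)$. This $\beta$ is algebraic, and we take $\beta=1$ if $p=q$.

Let $\mu\in\PGL(\QQ(\beta))$ send the first quadruple to the second. It maps the open interval $(y_1,y_q)$ onto the complement of $[0,p+1]$ in $\pro(\mathbb{R})$. So, putting $P_{p+i}=\mu(y_i)$ for $0\leq i<q$, we get $n$ distinct points. The automorphism $h(z)=\mu(\beta\mu^{-1}(z)+1)$ has the stated values. It differs from $g$, which has no cycle of length $n$. Finally, two distinct automorphisms agree in at most two points.
\end{proof}

\begin{proof}[Proof of part ii)]
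Let $n=2p$ with $2\leq p\leq d-1$. Take the tuple of Lemma \ref{arcs} with $q=p$. Apply Lemma \ref{glue} with $E_0=\{P_p,\ldots,P_{n-1}\}$ and $E_1=\{P_0,\ldots,P_{p-1}\}$, and conclude by Remark \ref{dim}.

Let $n=2p+1$ with $1\leq p\leq d-2$. The translations $g(z)=z+p$ and $h(z)=z-p-1$ agree only at $\infty$. Apply Lemma \ref{glue} with $E_0=\{p+1,\ldots,2p,\infty\}$ and $E_1=\{0,\ldots,p\}$. The maps $\Phi_t$ act on $\{0,\ldots,2p\}$ by adding $p$ modulo $n$. This is a cycle of length $n$, so Remark \ref{dim} applies again.

For $(d,n)=(2,3)$ we use the maps $(z-1)(az+1)/(az^2)$ of \cite{C.2}, with $a\in R_S^*$, which share the cycle $(0,\infty,1)$. For $n=1$ and $n=2$ we use the monic polynomials $z^d+az$ and $(z-a)(z^{d-1}-1)$, with $0\neq a\in\ZZ$. They have the cycles $(0)$ and $(0,a)$ respectively. The multipliers of these cycles are nonconstant polynomials in $a$, so we get infinitely many classes.
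\end{proof}

\section{Periodic points with exact period $d+1$.}

For $n=d+1$ the whole cycle may be flat, and a set $I_m$ may have only one element. So neither Lemma \ref{orbit} nor the proof of Lemma \ref{rank} is sufficient. This section is devoted to the following substitute.

\begin{prop}\label{d+1}
Let $n=d+1$.
\begin{itemize}
\item[1)] The cycles of length $n$ in $\pro(K)$ of the maps in $\G_d$ form finitely many orbits under $\PGL(R_S)$.
\item[2)] Every toric family has rank at most $d/2$.
\end{itemize}
\end{prop}

\subsection{A technical lemma.}

Let $H$ denote the absolute multiplicative height, and let ${\rm N}\ga=|R_S/\ga|$ for a nonzero ideal $\ga$. We need two consequences of the Subspace Theorem, which we state in weakened forms.

\medskip
\noindent{\bf \cite[Theorem 2]{E}} \emph{For each $k$ there is $c>0$ with the following property. If $x_1,\ldots,x_k$ are $S$-units and no nonempty subsum of $\sum x_i$ vanishes, then ${\rm N}\big((\sum x_i)R_S\big)\geq c\,\max_{i,j}H(x_i/x_j)^{1/2}$.}

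\medskip
\noindent{\bf \cite[Proposition 2]{C.Z}} \emph{Let $\epsilon>0$. Consider the pairs of $S$-units such that $x\equiv y\equiv1$ modulo some nonzero ideal $\ga$ with ${\rm N}\ga>\max\{H(x),H(y)\}^\epsilon$. Each of them satisfies one of finitely many equations $x^ay^b=c$, where $(a,b)\in\ZZ^2\setminus\{(0,0)\}$ and $c\in K^*$.}

\begin{lemma}\label{tech}
Let $n=d+1$, let $\zeta\in K$ be a primitive $n$-th root of unity, and let $\gamma\in K^*$. There are only finitely many nonzero ideals $\ga$ of $R_S$ for which there exist $S$-units $u_0=1,u_1,\ldots,u_d$ such that
\begin{itemize}
\item[a)] $(u_0+\cdots+u_d)R_S=\gamma\ga^d$;
\item[b)] $u_i^n\equiv1\pmod{\ga}$ for all $i$;
\item[c)] every prime dividing $\ga$ divides $(u_1-\zeta)(u_1-\zeta^{-1})$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that there is a sequence of solutions with pairwise distinct ideals $\ga$, so that ${\rm N}\ga\to\infty$. We shall pass to subsequences freely. Let $I$ be a minimal set of indices with $\sum_{i\in I}u_i=u_0+\cdots+u_d$. We may assume that $I$ is fixed. Choose $i_0\in I$ and put $x_i=u_i/u_{i_0}$ for $i\in I$. No nonempty subsum of $\sum_{i\in I}x_i$ vanishes. By a) and \cite[Theorem 2]{E}, there is $\epsilon>0$ such that eventually ${\rm N}\ga>H(x_i^n)^\epsilon$ for all $i\in I$. By b) and \cite[Proposition 2]{C.Z}, we may then assume that each pair $(x_i,x_j)$ satisfies a fixed nontrivial equation $x_i^ay^b=c$ with $y=x_j$.

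By a), some $x_j$ takes infinitely many values, and we may assume that they are all distinct. In the equation for $(x_i,x_j)$ the exponent of $x_i$ is then nonzero. Let $N$ be a positive common multiple of these exponents. Since $R_S^*$ is finitely generated, we may assume that $x_j=c_jt^N$, with $c_j$ fixed and $t\in R_S^*$. Passing to a further subsequence to fix roots of unity, we get
\[
x_i=c_it^{m_i}\qquad(i\in I).
\]
Here $c_i\in R_S^*$ and $m_i\in\ZZ$ are fixed, and $t$ runs through infinitely many $S$-units.

Let $f(T)=\sum_{i\in I}c_iT^{m_i}$. Since $f(t)R_S=\gamma\ga^d$, the Laurent polynomial $f$ is neither zero nor a monomial. So $f=(T-\tau)^ef_1$, with $\tau\in\Qb^*$, $e\geq1$ and $f_1(\tau)\neq0$. Choose a finite set $S'$ of places of $K(\tau)$, containing those above $S$, such that $R_{S'}$ is a principal ideal domain containing the coefficients of $f_1$, and such that $\gamma,\tau,f_1(\tau)$ are $S'$-units. For every prime $\mathfrak{P}\notin S'$ dividing $t-\tau$ we have
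\begin{equation}\label{val}
e\,v_{\mathfrak P}(t-\tau)=d\,v_{\mathfrak P}(\ga).
\end{equation}

Suppose that $d\nmid e$, and put $q=d/\gcd(d,e)\geq2$. By (\ref{val}) we can write $t-\tau=cy^q$ and $t=c'w^3$, where $y,w\in R_{S'}$ and $c,c'$ lie in a finite set of units. Each curve $cy^q=c'w^3-\tau$ has positive genus. By Siegel's theorem on integral points, $t$ takes finitely many values, a contradiction.

Hence $e\geq d$. Applying powers of the operator $T\frac{d}{dT}$ to $f$, we obtain
\[
\sum_{i\in I}m_i^k\,c_i\tau^{m_i}=0\qquad(0\leq k<d).
\]
If the $m_i$ took at most $d$ distinct values, the Vandermonde determinant would give $f=0$. So $I=\{0,\ldots,d\}$ and the $m_i$ are distinct. The kernel of the matrix $(m_i^k)$ is then a line defined over $\QQ$, and so $b=c_1\tau^{m_1}/(c_0\tau^{m_0})$ is rational.

By the finiteness theorem for the unit equation in two variables, infinitely many primes $\mathfrak P\notin S'$ divide some $t-\tau$. For such $\mathfrak P$ and $t$ we have $u_1=x_1/x_0\equiv b\pmod{\mathfrak P}$, and $\mathfrak P$ divides $\ga$ by (\ref{val}). By c), all these primes divide $(b-\zeta)(b-\zeta^{-1})$. Thus $b=\zeta^{\pm1}$, which is impossible since $n\geq3$.
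\end{proof}

\subsection{Proof of Proposition \ref{d+1}.}

We begin with the cycle represented by the vectors $w_i=(\zeta^i,1)$, where $\zeta$ is a primitive $n$-th root of unity. By Lagrange interpolation, any scalars $\lambda_0,\ldots,\lambda_d$ come from a unique $s=(F,G)\in V$. Put $u_i=\zeta^i\lambda_i$. Then $G(1,0)=(u_0+\cdots+u_d)/n$. The form $YF-\zeta XG$ has degree $n$ and vanishes at every $w_i$, so
\[
YF-\zeta XG=-\zeta\,G(1,0)\,(X^n-Y^n).
\]
Take the resultant of each side with $G$, and cancel the factor $G(1,0)$ from the resulting polynomial identity in the $\lambda_i$. This gives
\begin{equation}\label{res}
\Res(s)=\pm\zeta^d\,\lambda_0\cdots\lambda_d\left(\frac{u_0+\cdots+u_d}{n}\right)^{d-1}.
\end{equation}

\begin{proof}[Proof of part 1)]
A cycle which is not flat has $n\geq4$, and such cycles are covered by \cite[Lemma 3]{C.2} and Lemma \ref{orbit}. For flat cycles it suffices, by \cite[Proposition 3]{C.2}, to show that the ideals $\gI(P_i,P_j)$ belong to a finite set. For this purpose we may adjoin the $n$-th roots of unity to $K$ and replace $S$ by the set of places above it.

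Let $(P_i)$ be a flat cycle for $\Phi\in\G_d$. It is an orbit of an automorphism of order $n$. So there are a primitive $n$-th root of unity $\zeta$ and a matrix $A\in{\rm GL}_2(K)$ such that $W_i=Aw_i$ represents $P_i$ for all $i$. Let $s\in V$ be the lift of $A^{-1}\circ\Phi\circ A$ with $\lambda_0=1$. We shall apply Lemma \ref{tech} to $u_i=\zeta^i\lambda_i$ and $\ga=\gI(P_0,P_1)$.

Fix $\p\notin S$ and put $a_i=v_\p(W_i)$. We have $\det(W_i,W_j)=(\zeta^i-\zeta^j)\det A$, so (\ref{iso}) gives $(a_{i+1}-a_i)+(a_{j+1}-a_j)=0$ for $i\neq j$. Since $n\geq3$, all the $a_i$ are equal. Multiplying $A$ by a scalar, which does not change $s$, we may assume that they vanish. Then
\begin{equation}\label{dist}
\delta_\p(P_i,P_j)=v_\p(\det A)+v_\p(\zeta^i-\zeta^j).
\end{equation}
In particular, $\ga$ and $\zeta$ determine all the ideals $\gI(P_i,P_j)$.

The lift $\hat s=A\circ s\circ A^{-1}$ of $\Phi$ satisfies $\hat s(W_i)=\lambda_iW_{i+1}$. It is a scalar multiple of a lift over $R_\p$ with unit resultant, and the scalar is a unit because $\hat s(W_0)=W_1$. Hence all the $\lambda_i$ are $\p$-units, and so is $\Res(\hat s)=(\det A)^{d-d^2}\Res(s)$. By (\ref{res}), it follows that $v_\p(\sum u_i)=v_\p(n)+d\,v_\p(\det A)$. Together with (\ref{dist}), this proves a) with $\gamma=n/(1-\zeta)^d$.

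Suppose now that $\delta=v_\p(\ga)>0$. The following congruences are modulo $\p^\delta$. By (\ref{dist}) we have $W_i\equiv c_iW_0$ for some $\p$-units $c_i$, with $c_0=1$. Write
\[
\det(\hat s(W),\hat s(W'))=\det(W,W')\,B(W,W'),
\]
where $B$ has coefficients in $R_\p$ and is homogeneous of degree $d-1$ in each of $W$ and $W'$. For $i\neq j$ we find
\[
\zeta\lambda_i\lambda_j=B(W_i,W_j)\equiv(c_ic_j)^{d-1}B(W_0,W_0).
\]
As $n\geq3$, the units $\lambda_ic_i^{1-d}$ are all congruent to one another, so $\lambda_i\equiv c_i^{d-1}$. Next, $\hat s(W_i)\equiv c_i^d\,\hat s(W_0)$ gives $\lambda_ic_{i+1}\equiv c_i^dc_1$, whence $c_{i+1}\equiv c_ic_1$. Therefore $c_i\equiv c_1^i$ and $c_1^n\equiv1$. Since $d-1=n-2$, we get $u_i\equiv(\zeta c_1^{-2})^i$, which proves b). Finally, the relation $W_2-(1+\zeta)W_1+\zeta W_0=0$ gives $(c_1-1)(c_1-\zeta)\equiv0$. So $u_1$ is congruent to $\zeta$ or to $\zeta^{-1}$ modulo $\p$, which proves c). Lemma \ref{tech} completes the proof.
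\end{proof}

\begin{proof}[Proof of part 2)]
Let $s(t)=\sum_{m\in\A}t^ms_m$ be a toric family of rank $r$. We may assume that $r\geq2$. Choose a coordinate $z$ and representatives such that $w_i=(z_i,1)$ for all $i$, and regard forms as polynomials in $z$. For a face $\Gamma$ of the convex hull of $\A$, put $s_\Gamma(t,z)=\sum_{m\in\A\cap\Gamma}t^ms_m(z)$.

We first find a facet $\Gamma$ such that the two components of $s_\Gamma$ have a common factor. Let $Z\subset\mathbb{P}_{|\A|-1}(\CC)$ be the closure of the image of $t\mapsto(t^m)_{m\in\A}$. By \cite[Chapter 5, \S1]{GKZ}, it has dimension $r$ and is the disjoint union of torus orbits $O_\Gamma$, indexed by the faces, with $\dim O_\Gamma=\dim\Gamma$. The orbit $O_\Gamma$ is the image of $(\CC^*)^r$ under the map with coordinates $y_m=t^m$ for $m\in\Gamma$ and $y_m=0$ otherwise.

Fix a transcendental number $\xi$. The two linear equations $\sum_my_ms_m(\xi)=0$ cut out a nonempty subset of $Z$, whose components have dimension at least $r-2$. This subset does not meet the open orbit, by the definition of a toric family. It contains no orbit, because $s_m(\xi)\neq0$ for all $m$. So it meets $O_\Gamma$ in a hypersurface, for some face $\Gamma$ of dimension $r-1$. Both components of $s_\Gamma(t,\xi)$ thus vanish on a hypersurface of $(\CC^*)^r$. They therefore have a common factor which is not a monomial, and it can be taken over $\Qb(\xi)\cong\Qb(z)$.

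Let $J$ be the union of the sets $I_m$ with $m\in\A\cap\Gamma$, and let $N=|J|$. Then $2\leq N\leq n-1=d$. Put $\tilde s=s_\Gamma/\prod_{i\notin J}(z-z_i)$, which has degree at most $N-1$ in $z$. By Gauss's lemma, $\tilde s=C\cdot s'$, where $C\in\Qb[t_1^{\pm1},\ldots,t_r^{\pm1}][z]$ involves at least two exponents of $t$, and $s'$ is a pair of elements of this ring. For $i\in J$, the vector $\tilde s(t,z_i)$ is a monomial times $w_{\sigma(i)}$. Hence $C(t,z_i)$ is a monomial, and $s'(t,z_i)$ is a monomial times $w_{\sigma(i)}$.

Consider the coefficients in $\Qb[z]$ of two different powers of $t$ occurring in $C$. At each $z_i$ with $i\in J$, at least one of them vanishes. So $\deg_zC\geq N/2$. If $s'$ involved two exponents of $t$, we would get $\deg_zs'\geq N/2$ in the same way, contrary to $\deg_z\tilde s\leq N-1$. We may therefore assume that $s'$ does not depend on $t$. Its values at the $z_i$, $i\in J$, are not proportional, so $\deg_zs'\geq1$ and $\deg_zC\leq N-2$.

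For $m\in\A\cap\Gamma$, the coefficient of $t^m$ in $C$ is nonzero and vanishes at $N-|I_m|$ of the points $z_i$. Hence $|I_m|\geq2$. Since $\Gamma$ has at least $r$ vertices, we obtain $2r\leq N\leq d$.
\end{proof}

\section{Configurations over a function field.}\label{s5}

The points in Theorem \ref{t4} may belong to many short cycles, so \cite[Lemma 3]{C.2} does not apply to them. We replace it with the following proposition. In this section $L=\Qb(t)$, where $t$ is a single variable.

\begin{prop}\label{conf}
Let $(P_i)$ and $(Q_i)$ be $n$-tuples in $\pro(L)$ for which every $\rho_{ijkl}$ is a monomial. Suppose that each flat set omits at least three indices, and that some cross-ratio of $(P_i)$ is nonconstant. Then $n\leq32$.
\end{prop}

We keep these hypotheses throughout the section. A set of indices is \emph{constant} if all its cross-ratios $\chi_{ijkl}$ lie in $\Qb$. Two constant sets with three common elements have constant union.

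At $t=0$ the points $P_i$ determine a tree $T_0$, the dual tree of their stable reduction. Its leaves are the indices, its inner vertices have degree at least $3$, and its inner edges have positive lengths. The function $\chi_{ijkl}$ has a pole at $0$ exactly when some edge separates $\{i,j\}$ from $\{k,l\}$, and the order of the pole is the total length of such edges. In that case we say that the quadruple \emph{splits as $ij|kl$} at $0$. A set of indices is a \emph{star} at $0$ if none of its quadruples splits at $0$. The \emph{branches} at an inner vertex are the sets of leaves of the components of its complement. We define $T_\infty$ and the corresponding notions at $t=\infty$ in the same way.

The difference of two distinct monomials of exponents $m,m'$ has order $\min\{m,m'\}$ at $0$ and order $-\max\{m,m'\}$ at $\infty$. We shall use this repeatedly.

\begin{lemma}\label{nonflat}
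Let $\{i,j,k,l\}$ be a non-flat quadruple.
\begin{itemize}
\item[a)] It does not split in the same way at $0$ and at $\infty$.
\item[b)] If it is a star at both places, it is constant.
\item[c)] If it splits as $ij|kl$ at $0$ and is a star at $\infty$, then $\chi_{ijkl}=\alpha+\beta t^{-\ell}$, with $\alpha,\beta\in\Qb^*$ and $\ell>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m,m'$ be the exponents of the monomials $u,v$ in (\ref{cr}). Then $\chi_{ijkl}$ has a pole at $0$ exactly when $m,m'>0$, and a pole at $\infty$ exactly when $m,m'<0$. This proves a). The quadruple is a star at $0$ exactly when the minimum of $0,m,m'$ is attained at least twice, and a star at $\infty$ exactly when the maximum is. So $m=m'=0$ in case b), and $m=m'>0$ in case c). Both assertions now follow from (\ref{cr}).
\end{proof}

The substitution $t\mapsto\omega t$ in the next proof is in the spirit of the method of Beukers and Smyth \cite{B.S} for counting torsion points on curves.

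\begin{lemma}\label{ten}
A flat quadruple splits as $ij|kl$ at $0$ if and only if it does so at $\infty$. A flat set has at most $10$ elements, and at most $6$ if it is a star at $0$.
\end{lemma}
\begin{proof}
Let $J$ be a maximal flat set with $|J|\geq4$. Applying an automorphism to $(Q_i)$, we may assume that $Q_i=P_i$ exactly for $i\in J$. For $a\notin J$, let $x$ be a coordinate on $\pro$ over $L$ with its zero at $P_a$ and its pole at $Q_a$. Put $x_i=x(P_i)$. For distinct $i,j,l\in J$ we have $x_i/x_j=\rho_{aijl}$. So, after scaling $x$, all the $x_i$ with $i\in J$ are monomials. Four distinct monomials with exponents $m_1\leq m_2\leq m_3\leq m_4$ split as $12|34$ at both places if $m_2<m_3$, and form a star at both places otherwise. This proves the first assertion.

The full set of indices is not constant, so we can choose $a$ such that $J\cup\{a\}$ is not constant. Then the exponents of the $x_i$, $i\in J$, are not all equal. Since $J$ omits at least three indices, there is $b\notin J\cup\{a\}$ with $P_b\neq Q_a$. Let $y$ be the coordinate attached to $b$ in the same way. Then $y=M(x)$, where $M\in\PGL(L)$ does not preserve $\{0,\infty\}$. Call a pair of monomials $(x,y)$ with $y=M(x)$ a \emph{solution}; its exponent is an element of $\ZZ^2$. The pairs $(x_i,y_i)$ with $i\in J$ are solutions.

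We claim that no three solutions have the same exponent $(m,m')$. Otherwise $M_0(z)=t^{-m'}M(t^mz)$ would be defined over $\Qb$. Some $t^{-m}x_i$ is a nonconstant monomial, and $M_0$ sends it to a monomial, which is again nonconstant. Evaluating at $t=0$ and $t=\infty$ shows that $M_0$ preserves $\{0,\infty\}$, a contradiction.

If a subset of $J$ is a star at $0$, then all but two of its $x_i$ have the same exponent, and the same is true of its $y_i$. By the claim, the subset has at most $2+2+2=6$ elements.

By the claim there is a largest power $q\geq1$ of $2$ such that three of the pairs $(x_i,y_i)$ have exponents congruent modulo $q$. Multiplying $x$ and $y$ by powers of $t$, we may assume that these three exponents lie in $q\ZZ^2$. Then $M$ is defined over $\Qb(t^q)$. By the maximality of $q$, at most $8$ of the pairs have exponent in $q\ZZ^2$, two in each class modulo $2q$.

Let $(x_i,y_i)$ be one of the remaining pairs. The substitutions $t\mapsto\omega t$, with $\omega^q=1$, carry it to solutions with the same exponent, and they do not all fix it. By the claim, its orbit has two elements. The second one has the form $(\pm x_i,\pm y_i)$, so it is $(-x_i,-y_i)$, because $M$ is bijective. Thus $M(-x_i)=-M(x_i)$. The automorphisms $M(-z)$ and $-M(z)$ are distinct, since $M$ does not preserve $\{0,\infty\}$. So there are at most two remaining pairs, and $|J|\leq10$.
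\end{proof}

\begin{lemma}\label{star}
Every vertex of $T_0$ or $T_\infty$ has degree at most $8$.
\end{lemma}
\begin{proof}
We first show that a set $J$ with $|J|\geq4$ which is a star at both places is flat or constant, and that $|J|\leq7$. If $J$ is flat, Lemma \ref{ten} gives the bound. Otherwise $J$ contains a non-flat quadruple, and each further element of $J$ forms a non-flat quadruple with three of its elements. All these quadruples are constant by Lemma \ref{nonflat} b), so $J$ is constant. Choose a coordinate in which $P_i\in\pro(\Qb)$ for $i\in J$, and an index $a$ such that $P_a$ is nonconstant. Remove from $J$ the at most two indices with $P_i\in\{P_a(0),P_a(\infty)\}$, and add $a$. If $|J|\geq8$, we obtain a nonconstant set of at least $7$ elements which is a star at both places. By what we have just proved it is flat, contrary to Lemma \ref{ten}.

Call \emph{transversal} a set consisting of one leaf from each branch at a given vertex. A transversal in $T_\infty$ is a star at $\infty$. So, by the symmetry $t\mapsto1/t$, it suffices to prove that a star $U$ at $\infty$ has at most $8$ elements. Let $T$ be the subtree of $T_0$ spanned by $U$, with its vertices of degree $2$ suppressed. A quadruple in $U$ which splits at $0$ is not constant, and by Lemma \ref{ten} it is not flat.

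Suppose that $T$ has a vertex of degree $e\geq4$. Its transversals are stars at both places, so $e\leq7$ and each of them is flat or constant. The union of two distinct transversals contains a quadruple which splits at $0$. So, if they have three common elements, they are not both flat and not both constant. Hence there are no three distinct transversals which pairwise have three common elements. It follows that every branch has at most two leaves and that, if $e\geq5$, at most one branch has two leaves. In both cases $|U|\leq8$.

Suppose finally that all inner vertices of $T$ have degree $3$, and that $|U|\geq7$. Then $T$ has at least five inner vertices, so it contains a path through four of them. Choose leaves branching off this path: $i,j$ at the first vertex, $a$ at the second, $b$ at the third, and $c,l$ at the fourth. Place $P_i,P_j,P_l$ at $0,1,\infty$. Then $P_a,P_b,P_c$ have poles at $t=0$, of orders $0<\ell_a<\ell_b<\ell_c$. Each of $P_a$, $P_b$, $P_c$, $P_b/P_a$, $P_c/P_a$ is a cross-ratio to which Lemma \ref{nonflat} c) applies, so it has the form $\alpha+\beta t^{-\ell}$. A product of two such binomials with different $\ell$ has four terms. Therefore $\ell_b-\ell_a=\ell_a=\ell_c-\ell_a$, a contradiction.
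\end{proof}

\begin{proof}[Proof of Proposition \ref{conf}]
By Lemma \ref{nonflat} a), and because flat sets with three common elements have flat union, we have the following fact:
\begin{quote}
$(*)$ If two sets, each with at least two elements, are separated by an edge of $T_0$ and by an edge of $T_\infty$, then their union is flat.
\end{quote}
Suppose that $n\geq33$. In each tree choose a centroid, that is, a vertex whose branches all have at most $n/2$ leaves. By Lemma \ref{star}, some branch $A$ at the centroid of $T_0$ has $|A|\geq5$. Let $B$ be its complement. Let $A'$ be any branch at the centroid of $T_\infty$, and let $B'$ be its complement.

Suppose that $|A\cap A'|\geq2$. Then $|B\cap B'|=n-|A|-|A'|+|A\cap A'|\geq2$. By $(*)$ and Lemma \ref{ten}, these two intersections have at most $10$ elements together. So $A\cap B'$ and $B\cap A'$ have at least $n-10$ elements together, and each has at least $n/2-10>2$. By $(*)$ and Lemma \ref{ten} again, $n-10\leq10$, which is false.

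So each of the at most $8$ branches $A'$ contains at most one element of $A$. Thus $|A|\leq8$ and $|B|\geq25$. Whenever $|A'\cap B|\geq2$, the set $(A\setminus A')\cup(A'\cap B)$ is flat by $(*)$. Any two of these sets share at least three elements of $A$, so their union is flat. It contains at least $|B|-8\geq17$ elements of $B$, contrary to Lemma \ref{ten}.
\end{proof}

\section{Proofs of the remaining theorems.}

\begin{proof}[Proof of Theorem \ref{t3}]
For $n\geq d+2$ no cycle is flat, by (\ref{flat}), so we apply \cite[Lemma 3]{C.2} and Lemma \ref{orbit}. The case $n=d+1$ is part 1) of Proposition \ref{d+1}.

Let $2\leq n\leq d$, and suppose that $K$ contains a primitive $n$-th root of unity $\zeta$. For $0\neq a\in R_S$, the monic polynomial $\zeta z+z^{d-n}(z^n-a^n)$ belongs to $\G_d$ and has the cycle $(a,\zeta a,\ldots,\zeta^{n-1}a)$. The ideal $\gI(a,\zeta a)=a(1-\zeta)R_S$ is invariant under $\PGL(R_S)$ and takes infinitely many values.
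\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Theorem \ref{t3} and Lemma \ref{tori}, the image of $\G_{d,n}$ in $M_d$ is covered by the images of finitely many toric families. Lemma \ref{rank} and part 2) of Proposition \ref{d+1} give the upper bounds.

For the lower bounds, first let $n\geq d+2$. Put $p=d-1$, $q=n-d+1$ and $r=\lfloor p/q\rfloor$. If $r=0$, it is enough to note that $z^d\in\G_{d,n}$ when $K$ contains the $(d^n-1)$-th roots of unity. If $r\geq1$, take the tuple of Lemma \ref{arcs}. Let $E_0=\{P_p,\ldots,P_{n-1}\}$, and divide $\{P_0,\ldots,P_{p-1}\}$ into sets $E_1,\ldots,E_r$ with at least $q$ elements each. Every $E_j$ omits at most $n-q=d-1$ points of the tuple. So Lemma \ref{glue} and Remark \ref{dim} give $D(d,n)\geq r$.

Now let $n=d+1$ and $r=\lfloor d/2\rfloor$. In the setting of (\ref{res}), take
\[
(u_0,\ldots,u_{2r})=(1,t_1,-t_1,\ldots,t_r,-t_r),
\]
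and take $u_d=1$ if $d$ is odd. Then $\sum u_i$ equals $1$ or $2$, so the resultant is a monomial in $t$. We obtain pairwise distinct maps $\Phi_t$ with the common cycle $(1,\zeta,\ldots,\zeta^d)$. For $S$ large enough they belong to $\G_d$ whenever $t\in(R_S^*)^r$. By Remark \ref{dim}, $D(d,d+1)\geq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By \cite[Corollary 1]{C.V}, the number of periodic points in $\pro(K)$ is bounded on $\G_d$. So we may fix $n>\max\{2d-2,32\}$ and a permutation $\sigma$, and consider the maps in $\G_d$ having an $n$-tuple of type $\sigma$. We may also fix the collection of flat quadruples of this tuple. Note that $n\geq d+4$, so by (\ref{flat}) each flat set omits at least three indices.

We claim that these tuples lie in finitely many orbits under $\PGL(K)$. Let $Z$ be the variety over $\Qb$ of the $n$-tuples, modulo $\PGL$, which have exactly the given flat quadruples with respect to $\sigma$. The functions $\rho_{ijkl}$ define a morphism $\rho\colon Z\to\Gm^N$. Fix a non-flat quadruple. Each further index forms a non-flat quadruple with three of its elements. Hence (\ref{cr}) expresses all cross-ratios as rational functions of $\rho$, defined at every point of $\rho(Z)$. In particular, $\rho$ is injective.

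If the claim were false, the constructible set $\rho(Z)$ would contain infinitely many $S$-unit points. By Laurent's Theorem it would then contain a dense open subset of a translate of a subtorus of positive dimension. In this translate choose a nonconstant curve $t\mapsto(c_1t^{m_1},\ldots,c_Nt^{m_N})$ which meets the open subset. Substituting it into the rational functions above, we get an $n$-tuple $(P_i)$ in $\pro(\Qb(t))$ with a nonconstant cross-ratio. With $Q_i=P_{\sigma(i)}$, it has the given flat quadruples, and all its $\rho_{ijkl}$ are monomials. This contradicts Proposition \ref{conf}, and the claim is proved.

By Lemma \ref{orbit}, the tuples form finitely many orbits under $\PGL(R_S)$. Since $n\geq d+2$ and $n>2d-2$, Lemmas \ref{tori} and \ref{rank} show that each tuple has type $\sigma$ for only finitely many maps in $\G_d$.
\end{proof}

\end{document}
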